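\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\usepackage{enumerate}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Ex{\mathbb{E}}
\newcommand\Var{\mathrm{Var}}
\newcommand\eps{\varepsilon}

\title{Cores of qualitative independence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Meagher's conjecture that the qualitative independence graph
$QI(k^2,k)$ is a core for every $k$. We also prove that, for each $k$, all
but finitely many of the graphs $QI(n,k)$ are cores. The proofs determine the
least eigenvalue and the largest cocliques of $QI(k^2,k)$, and the asymptotic
size of the largest cocliques of $QI(n,k)$.
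\end{abstract}

\section{Introduction}

This paper is about the endomorphisms of the qualitative independence graphs.
Godsil and Meagher~\cite{GM} showed that the representation of the symmetric
group on the vertices of these graphs is almost never multiplicity free, so
the usual methods for association schemes do not apply. They asked whether the
graphs are nevertheless cores. We answer this for the smallest ground set and
for all large ground sets. We first define the graphs and state the results,
and then collect the standard tools that we need. None of the proofs uses a
computer.

\subsection{Set-partitions}

Let $\ell\geq k\geq 3$ be integers, let $n=k\ell$ and write
$[n]=\{1,\dots,n\}$. By a \textsl{partition} we mean, unless we say otherwise,
a partition of $[n]$ into $k$ cells of size $\ell$. The set of partitions is
denoted by $V$. The \textsl{meet table} of partitions $P$ and $Q$, with their
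cells taken in some order, has $(a,b)$ entry $|P_a\cap Q_b|$. If no entry is
zero, then $P$ and $Q$ are \textsl{qualitatively independent}. This is the
adjacency relation of the graph $QI(n,k)$ on $V$. (We leave out $k=2$, where
the graph is complete.)

The cliques of $QI(n,k)$ are the uniform covering arrays of strength two. More
generally, a homomorphism from a graph to $QI(n,k)$ is a uniform covering array
on that graph~\cite{MS}. A graph is a \textsl{core} if all of its endomorphisms
are automorphisms. Thus $QI(n,k)$ is a core exactly when no smaller graph can
replace it as the target of these homomorphisms.

Meagher~\cite{thesis} conjectured that $QI(k^2,k)$ is always a core. Godsil
and Newman~\cite{GN} proved this for $k=3$, using the commutative association
scheme on the 280 vertices. By the classification in~\cite{GM}, the action of
$S_n$ on $V$ gives a commutative scheme only if $k=3$ and $\ell\leq5$. To our
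knowledge no other graph $QI(n,k)$ with $k\geq 3$ has been shown to be a core.
Thomas and Akhtar~\cite{TA1,TA2} have studied the corresponding question for
the hypergraphs that arise from arrays of strength three.

\subsection{Results}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\geq3$.
\begin{enumerate}[(a)]
\item The graph $QI(k^2,k)$ is a core. Each of its endomorphisms is induced by
a permutation of the $k^2$ points.
\item There is an integer $n_0(k)$ such that $QI(n,k)$ is a core for every
multiple $n$ of $k$ with $n\geq n_0(k)$.
\end{enumerate}
\end{theorem}

The finitely many values of $n$ between $k^2$ and $n_0(k)$ are not settled
here. Both parts of the theorem rest on a description of the largest cocliques
(independent sets), and these are quite different in the two cases.

For a pair $e$ of points, let $V_e$ be the set of partitions in which $e$ lies
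in a cell, and let $\chi_e$ be its characteristic function.

\begin{theorem}\label{thm:square}
Let $k\geq3$ and let $d=(k!)^{k-1}$ be the valency of $QI(k^2,k)$.
\begin{enumerate}[(a)]
\item Every eigenvalue of $QI(k^2,k)$ other than $d$ has absolute value at
most $d/k$. The least eigenvalue is $-d/k$, and its eigenspace is spanned by
the functions $\chi_e-\frac1{k+1}$.
\item The maximum cocliques of $QI(k^2,k)$ are exactly the sets $V_e$.
\end{enumerate}
\end{theorem}

Part (b) is a case of a conjecture of Meagher and Moura~\cite{MM} on partially
intersecting partitions, and for $k=3$ it is in~\cite{GN}. Meagher, Shirazi and
Stevens~\cite{MSS} and Kupavskii~\cite{Kup} have proved results of this type
when the number of cells is sufficiently large. Our proof works for every $k$.
It replaces the character calculations by an induction on the size of a
rectangular array.

If $T$ is a tournament on $[n]$, we write $A\to B$ when there is an arc from
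every point of $A$ to every point of $B$. Let $I_T$ be the set of partitions
that have two cells $A$ and $B$ with $A\to B$. This is a coclique: if $A\to B$
and $A'\to B'$, then one of $A\cap B'$ and $B\cap A'$ is empty. We write
$\mu(I)=|I|/|V|$.

\begin{theorem}\label{thm:large}
For each $k\geq3$ there is a constant $c>0$ such that the following hold for
all large $n=k\ell$.
\begin{enumerate}[(a)]
\item For every coclique $I$ of $QI(n,k)$ there is a tournament $T$ with
$\mu(I\setminus I_T)\leq 4^{-\ell}e^{-cn}$.
\item If $I$ is a maximum coclique, then
\[
\mu(I)=\bigl(1+O(e^{-cn})\bigr)\,k(k-1)\binom{2\ell}{\ell}^{-1}.
\]
\end{enumerate}
\end{theorem}

Since $QI(n,k)$ is vertex transitive, this determines its fractional chromatic
number asymptotically. The lower bound in (b) is the familiar permutation
argument for Bollob\'as's inequality~\cite{Bol}. Inequalities of that kind were
used to bound the cliques by Poljak and Tuza~\cite{PT} and by
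Maltais~\cite{Mal}. The new part is the upper bound. The cliques of size
$4^{\ell-o(\ell)}$ found by Gargano, K\"orner and Vaccaro~\cite{GKV} give it
only to within a factor $e^{o(n)}$.

\subsection{Cores and Cocliques}

Every finite graph has an induced subgraph $Y$ that is a core and is the image
of an endomorphism fixing $Y$ pointwise. Such an endomorphism is a
\textsl{retraction} onto $Y$, and the preimages of the vertices of $Y$ are its
\textsl{fibres}. The next facts are standard for vertex-transitive graphs
(see~\cite{HT}), and the proofs are short.

\begin{lemma}\label{lem:cores}
Let $f$ be an endomorphism of $QI(n,k)$.
\begin{enumerate}[(a)]
\item If $I$ is a maximum coclique, then so is $f^{-1}(I)$.
\item If $f$ is a retraction onto a core $Y$, then $f$ maps $gY$ isomorphically
onto $Y$ for each $g\in S_n$, and every fibre has size $|V|/|Y|$.
\end{enumerate}
\end{lemma}
\begin{proof}
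Choose $g\in S_n$ uniformly at random. Each partition lies in the coclique
$f^{-1}(gI)$ with probability $\mu(I)$. So these cocliques have average size
$|I|$, and all of them are maximum. In (b), the restriction of $f\circ g$ to
$Y$ is an endomorphism of $Y$, and hence an automorphism. Thus each fibre meets
each set $gY$ exactly once, and averaging over $g$ gives its size.
\end{proof}

We also use the \textsl{ratio bound}. In a $d$-regular graph with least
eigenvalue $\tau$, a coclique contains at most a proportion $-\tau/(d-\tau)$ of
the vertices. If equality holds, its characteristic function is the sum of a
constant and an eigenvector for $\tau$ (see~\cite{GN}).

Finally, suppose $n>2a$. The eigenvalues of the Kneser graph on the $a$-subsets
of $[n]$, divided by its valency, are
\begin{equation}\label{eq:kneser}
\kappa_i=(-1)^i\prod_{j=0}^{i-1}\frac{a-j}{n-a-j},\qquad 0\leq i\leq a.
\end{equation}
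Their absolute values are strictly decreasing. Each eigenvector for $\kappa_2$
has the form $C\mapsto\sum_{e\subseteq C}w_e$, where $e$ runs over pairs
(see~\cite{GR}, Section 9.4).

\subsection{Random Subsets}

Hoeffding's inequality~\cite{Hoe} states that
\[
\Pr(|X-\Ex X|\geq u)\leq 2e^{-2u^2/n}
\]
if $X$ is a sum of at most $n$ independent $01$-valued variables. The same
bound holds if $X$ is the number of points that a random subset of $[n]$ of
given size has in a fixed set. Maurey's inequality~\cite{Mau} gives the bound
$2e^{-c_0u^2/n}$, with an absolute constant $c_0>0$, when $X$ is a function of
a random permutation of $[n]$ that is $1$-Lipschitz for the Hamming distance.

A set $R$ \textsl{separates} the ordered pair $(A,B)$ if $A\subseteq R$ and
$B\cap R=\emptyset$.

\begin{lemma}\label{lem:separate}
Let $R\subseteq[n]$ have size $n/2+u$ and let $t\leq n/3$. The probability that
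$R$ separates a random pair of disjoint $t$-sets is
\begin{enumerate}[(a)]
\item at least $4^{-t}$ if $|u|\leq1/2$;
\item at least $4^{-t}(1-36\delta^2)^t$ if $|u|\leq\delta n$ and
$\delta\leq1/10$.
\end{enumerate}
\end{lemma}
\begin{proof}
The probability is
\[
\prod_{i=0}^{t-1}\frac{(n-2i)^2-4u^2}{4(n-2i)(n-2i-1)},
\]
and $n-2i\geq n/3$ in each factor.
\end{proof}

\section{The Graphs $QI(k^2,k)$}

Two vertices of $QI(k^2,k)$ are adjacent exactly when they are the rows and the
columns of a square array. We begin with arrays of arbitrary shape, since this
allows induction. We then deduce Theorem~\ref{thm:square} and
Theorem~\ref{thm:main}(a).

\subsection{Rows and Columns}

The idea of finding an exact eigenvalue by conditioning on one coordinate is
familiar from the work of Carlen, Carvalho and Loss~\cite{CCL} on Kac's walk.
We combine it with an orthogonal decomposition of the kind used by Efron and
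Stein~\cite{ES}.

\begin{theorem}\label{thm:array}
Let $a,b\geq2$ and $n=ab$. Place the points of $[n]$ uniformly at random in an
array with $a$ rows and $b$ columns. Let $P$ and $Q$ be the unordered
partitions of $[n]$ into rows and into columns. If $\phi$ is a real function of
$P$ and $\psi=\Ex[\phi\mid Q]$, then
\[
\Var\,\psi\leq\frac1n\Var\,\phi.
\]
If $b\geq3$ and equality holds, then $\psi$ is a linear combination of the
functions $\chi_e(Q)$.
\end{theorem}
\begin{proof}
We use induction on $a+b$. If $a=b=2$, then $Q$ is a random neighbour of $P$
in a triangle, and $\Var\,\psi=\frac14\Var\,\phi$. The conditional expectation
operators from functions of $P$ to functions of $Q$ and back are adjoint, so
they have the same norm on functions of mean zero. Hence the inequality is
symmetric in $a$ and $b$, and we may assume that $b\geq3$.

Suppose $\Ex\phi=0$ and $\Ex\phi^2=1$. Let $Q_j$ be the set of points in column
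$j$, and let $E_j$ be the operator that averages a function of the array over
all orderings of this column. The operators $E_j$ are commuting orthogonal
projections, and $E_1\cdots E_b\phi=\psi$. Define
$h(Q_1)=\Ex[\phi\mid Q_1]$ and set
\[
t=\Ex\psi^2,\qquad u=\Ex\, h(Q_1)^2,\qquad v=\Ex(E_1\phi)^2.
\]
We prove three inequalities between these numbers.

First, fix $Q_1$. The other columns form a random $a\times(b-1)$ array, and
$E_1\phi$ depends only on the unordered partition of this array into rows. Its
expectation given the columns is $\psi$, and both functions have mean $h(Q_1)$.
Applying the induction hypothesis and averaging over $Q_1$, we get
\begin{equation}\label{eq:first}
t-u\leq\frac{v-u}{n-a}.
\end{equation}

Second, write $\phi$ as the orthogonal sum of the functions
\[
\phi_J=\prod_{j\in J}(1-E_j)\prod_{j\notin J}E_j\,\phi,\qquad J\subseteq[b].
\]
Reordering all columns by the same permutation does not change $P$. So
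averaging $\phi$ over any $b-1$ of the columns already gives $\psi$, and
$\phi_J=0$ when $|J|=1$. Since $\phi_\emptyset=\psi$,
\begin{equation}\label{eq:second}
b(1-v)=\sum_{j}\Ex\bigl((1-E_j)\phi\bigr)^2=\sum_J|J|\,\Ex\phi_J^2\geq2(1-t).
\end{equation}

Third, let $H=\frac1b\sum_jh(Q_j)$. As $\psi$ is symmetric in the columns,
$\Ex[\psi H]=u$. Two columns form a random edge of the Kneser graph, and $h$
has mean zero. So by~\eqref{eq:kneser},
\begin{equation}\label{eq:H}
\Ex H^2\leq\frac{1+(b-1)\kappa_2}{b}\,u=\frac{n-2}{b(n-a-1)}\,u.
\end{equation}
The Cauchy--Schwarz inequality gives $u^2\leq t\,\Ex H^2$, and therefore
\begin{equation}\label{eq:third}
(n-a-1)u\leq\frac{n-2}{b}\,t.
\end{equation}

From \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third},
\[
(n-a)t\leq(n-a-1)u+v\leq\frac{n-2}{b}\,t+1-\frac{2(1-t)}{b}=at+\frac{b-2}{b}.
\]
Since $n-2a=a(b-2)>0$, it follows that $t\leq1/n$.

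If $t=1/n$, then equality holds in~\eqref{eq:third}. So $u>0$, and equality
holds both in the Cauchy--Schwarz inequality and in~\eqref{eq:H}. Thus $\psi$
is a multiple of $H$, and $h$ is an eigenvector for $\kappa_2$. This puts
$\psi$ in the span of the functions $\chi_e$. The span contains the constants,
so the assumption $\Ex\phi=0$ does not affect this conclusion.
\end{proof}

\subsection{Eigenvalues and Cocliques}

For the rest of this section $n=k^2$. We write $xy$ for the pair $\{x,y\}$. If
$e$ and $e'$ are disjoint pairs, then $V(e|e')$ is the set of partitions in
which $e$ lies in one cell and $e'$ lies in another.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $M$ be the adjacency matrix. A partition in $V_e$ has no neighbours in
$V_e$, and any other partition has $d/k$. Hence $M\chi_e=\frac dk(1-\chi_e)$,
and $\chi_e-\frac1{k+1}$ is an eigenvector with eigenvalue $-d/k$. When
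$a=b=k$, the function $\psi$ in Theorem~\ref{thm:array} is $M\phi/d$. Part (a)
follows from that theorem and its case of equality.

The sets $V_e$ are cocliques with $\mu(V_e)=1/(k+1)$, so they meet the ratio
bound. Let $I$ be any maximum coclique and let $\phi$ be its characteristic
function. By the ratio bound and (a), $\phi$ lies in the span of the functions
$\chi_e$. Choose a point $z$. Since $\sum_{y\neq x}\chi_{xy}=k-1$ for each $x$,
we can write
\[
\phi=w_0+\sum_{e\not\ni z}w_e\chi_e.
\]
Note that $\sum_{e\not\ni z}\chi_e$ is constant. We claim that, for distinct
points $x,y,y',z$,
\begin{equation}\label{eq:switch}
w_{xy}>w_{xy'}\quad\text{implies}\quad V(xy|zy')\subseteq I.
\end{equation}
Let $\sigma$ and $\tau$ be the transpositions $(x\,z)$ and $(y\,y')$. Then
\begin{multline*}
\phi(P)-\phi(\sigma P)-\phi(\tau P)+\phi(\sigma\tau P)\\
=(w_{xy}-w_{xy'})\,(\chi_{xy}+\chi_{zy'}-\chi_{xy'}-\chi_{zy})(P).
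\end{multline*}
As $k\geq3$, the last factor is $1$ for some $P$, and so $w_{xy}-w_{xy'}$ is an
integer. If this integer is positive and $P\in V(xy|zy')$, then the right side
is at least $2$. This forces $\phi(P)=1$ and proves~\eqref{eq:switch}.

Since $\phi$ is not constant, two intersecting pairs that miss $z$ have
different weights. Hence $V(e|e')\subseteq I$ for some disjoint pairs $e$ and
$e'$. If $P\notin V_e\cup V_{e'}$, then the cells of $P$ can be written as the
rows of an array with $e$ in the first column and $e'$ in the second. So $P$
has a neighbour in $I$, and we conclude that $I\subseteq V_e\cup V_{e'}$.

Now start again with a point $z$ outside $e\cup e'$. If $xy$ is neither $e$ nor
$e'$, then $V(xy|zy')$ contains a partition outside $V_e\cup V_{e'}$. To see
this, put $xy$ in cell 1 and $zy'$ in cell 2. If $e$ has an unplaced point, put
it in cell 3, and if it has a second one, put that in cell 1. Do the same for
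$e'$ with cells 3 and 2. No cell receives more than three points, so this
extends to a partition.

By~\eqref{eq:switch}, the weights of the pairs that miss $z$, other than $e$
and $e'$, are therefore all equal. So $\phi=c_0+c_1\chi_e+c_2\chi_{e'}$.
Evaluating on partitions that lie in at most one of $V_e$ and $V_{e'}$, we find
that $c_0=0$ and $c_1,c_2\in\{0,1\}$. Taking the mean gives $c_1+c_2=1$.
\end{proof}

\subsection{Endomorphisms}

As in~\cite{GN}, we study an endomorphism through its action on the maximum
cocliques.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $f$ be an endomorphism. By Lemma~\ref{lem:cores}(a) and
Theorem~\ref{thm:square}(b), there is a map $\theta$ from pairs to pairs with
$f^{-1}(V_e)=V_{\theta(e)}$.

For distinct pairs $e_1,e_2,e_3$ we have $V_{e_1}\cap V_{e_2}\subseteq V_{e_3}$
if and only if the three pairs form a triangle. Also $V_{e_1}\subseteq V_{e_2}$
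only if $e_1=e_2$. Preimages preserve intersections and inclusions. So
$\theta$ maps each triangle either onto a triangle or onto a single pair.

Suppose that the triangle $xyz$ is mapped onto a single pair $e$, and let $w$
be a fourth point. If $\theta(wx)\neq e$, then $wxy$ and $wxz$ are both mapped
onto the triangle that contains $e$ and $\theta(wx)$. In that case
$\theta(wy)=\theta(wz)\neq e=\theta(yz)$, which is impossible. So every pair
containing $x$ is mapped to $e$. But then, for $P\notin V_e$, the point $x$ is
alone in its cell of $f(P)$, a contradiction.

Hence $\theta$ maps triangles onto triangles. The $n-1$ pairs containing a
point $x$ have distinct, pairwise intersecting images. Since $n-1>3$, these
images have a common point $g(x)$. If $g(x)=g(y)$ with $x\neq y$, then the
three pairs in the image of a triangle $xyz$ would have a common point. So $g$
is a permutation and $\theta(xy)=g(x)g(y)$. Thus $f(P)=g^{-1}P$ for all $P$.
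\end{proof}

\section{Cocliques for Large $n$}

From now on $k$ is fixed and $n$ is large. Implied constants depend only on
$k$ unless we say otherwise.

A \textsl{word} is a sequence $x\in[k]^n$ in which each label occurs $\ell$
times. Each partition has $k!$ words, one for each ordering of its cells. There
are at least $k^n/(n+1)^k$ words, and we also write $\mu$ for the uniform
measure on them. The \textsl{defect} of $x$ at a set $R\subseteq[n]$ is
\[
|\{i\notin R:x_i=1\}|+|\{i\in R:x_i=2\}|.
\]
An \textsl{$\eta$-cluster} at $R$ is a set $G$ of words, each with defect at
most $\eta n$ at $R$, such that $\mu(G)\geq4^{-\ell}e^{-\eta n}$.

We first show that large cocliques are made up of clusters. From this we
obtain the tournament in Theorem~\ref{thm:large}, and then some exact
information about maximum cocliques.

\subsection{Clusters}

\begin{lemma}\label{lem:table}
Let $\eta>0$ be sufficiently small and let $n$ be large. If $G$ and $G'$ are
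$\eta$-clusters at $R$ and $R'$, then $|R|$ and $|R'|$ are
$n/2+O(\eta^{1/3}n)$. Further, there are words $x\in G$ and $y\in G'$ whose
meet table is as follows, up to an error $O(\eta^{1/3}n)$ in each entry.
\begin{enumerate}[(a)]
\item The $(a,b)$ entry is $n/k^2$ if $a\geq3$ or $b\geq3$.
\item The $(1,1)$, $(1,2)$, $(2,1)$ and $(2,2)$ entries are $4/k^2$ times
$|R\cap R'|$, $|R\setminus R'|$, $|R'\setminus R|$ and $n-|R\cup R'|$
respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
For each point $i$, define a probability vector on $[k]$ by
\[
q_i=\tfrac1k(2,0,1,\dots,1)\ \text{ if }i\in R,\qquad
q_i=\tfrac1k(0,2,1,\dots,1)\ \text{ if }i\notin R.
\]
Label the points independently, giving $i$ the label $a$ with probability
$(1-\eta)q_i(a)+\eta/k$. Each word in $G$ occurs with probability at least
$(1-\eta)^nk^{-n}4^\ell(\eta/2)^{\eta n}$. So $G$ has probability at least
$\exp(-O(\eta n\log(1/\eta)))$. For small $\eta$ and large $n$ this exceeds
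$2k^2\exp(-2\eta^{2/3}n)$. By Hoeffding's inequality, given any $k$ sets
$Z\subseteq[n]$, there is a word $x\in G$ such that
\begin{equation}\label{eq:typical}
\Bigl|\,|\{i\in Z:x_i=a\}|-\sum_{i\in Z}q_i(a)\Bigr|\leq2\eta^{1/3}n
\end{equation}
for all of these sets and all labels $a$. The case $Z=[n]$ and $a=1$ gives the
estimate for $|R|$. The same statements hold for $G'$, with vectors $q'_i$
defined from $R'$.

Choose $y\in G'$ satisfying~\eqref{eq:typical} for $R$ and its complement, and
then choose $x\in G$ satisfying~\eqref{eq:typical} for the cells of $y$. Since
$q_i$ is constant on $R$ and on its complement, the $(a,b)$ entry of the meet
table is $\sum_iq_i(a)q'_i(b)+O(\eta^{1/3}n)$. This gives (a) and (b).
\end{proof}

In the next proof we weight a coclique by a Gaussian, so that conditioning on a
few coordinates hardly changes its mean. This is a simple form of the
localization method for decomposing measures; compare Eldan~\cite{Eld}.

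\begin{lemma}\label{lem:cluster}
Let $\eta>0$ and let $n$ be large. If $I$ is a coclique with
$\mu(I)\geq4^{-\ell}e^{-\eta n/2}$, then the set of words of $I$ contains an
$\eta$-cluster.
\end{lemma}
\begin{proof}
Let $F$ be the set of words of $I$. Identify a word $x$ with the $01$-vector in
$\mathbb R^{n\times k}$ whose $(i,a)$ coordinate is $1$ when $x_i=a$. Set
$\lambda=\eta/4$, and choose $p\in\mathbb R^{n\times k}$ to maximize
\[
\Phi(p)=\sum_{x\in F}e^{-\lambda\|x-p\|^2}.
\]
Define a probability measure on $F$ by
$\nu(x)=e^{-\lambda\|x-p\|^2}/\Phi(p)$. Since
$\Phi(p)\geq\Phi(0)=|F|e^{-\lambda n}$,
\begin{equation}\label{eq:nu}
\nu(x)\leq e^{\lambda n}/|F|.
\end{equation}
The gradient of $\Phi$ vanishes at $p$, so $p$ is the mean of $\nu$. In other
words, its $(i,a)$ coordinate $p_i(a)$ is the probability that $x_i=a$. Let
$E\subseteq F$ be non-empty and let $p'$ be the mean of $\nu$ conditioned on
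$E$. By Jensen's inequality,
\begin{equation}\label{eq:stable}
1\geq\frac{\Phi(p')}{\Phi(p)}
\geq\sum_{x\in E}\nu(x)e^{\lambda(\|x-p\|^2-\|x-p'\|^2)}
\geq\nu(E)\,e^{\lambda\|p'-p\|^2}.
\end{equation}

We claim that $\sum_ip_i(a)p_i(b)\leq n^{2/3}$ for some labels $a$ and $b$.
Suppose not. Start with $E=E'=F$ and treat the $k^2$ ordered pairs $(a,b)$ in
turn. Each step will reduce $\nu(E)$ and $\nu(E')$ by a factor of at most $n$.
So by~\eqref{eq:stable}, the conditional means $p'$ and $p''$ on $E$ and $E'$
are always within $k\sqrt{(\log n)/\lambda}$ of $p$. Hence
\[
\sum_ip'_i(a)p''_i(b)\geq n^{2/3}-2k\sqrt{(n\log n)/\lambda}\geq1,
\]
and there is a point $i$ with $p'_i(a)\geq1/n$ and $p''_i(b)\geq1/n$. Keep only
the words of $E$ with label $a$ at $i$ and the words of $E'$ with label $b$ at
$i$. At the end $E$ and $E'$ are non-empty, and each word in $E$ is
qualitatively independent of each word in $E'$. This contradiction proves the
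claim.

Since $\sum_ip_i(a)^2\geq n/k^2$, the labels in the claim are distinct. As $F$
is invariant under relabelling, we may assume they are 1 and 2. Let
$R=\{i:p_i(1)\geq p_i(2)\}$. The expected defect at $R$ is
\[
\sum_i\min\{p_i(1),p_i(2)\}\leq\sum_i\sqrt{p_i(1)p_i(2)}\leq n^{5/6}.
\]
So the words with defect at most $\eta n$ have $\nu$-measure at least $1/2$.
By~\eqref{eq:nu} there are at least $|F|e^{-\eta n/4}/2$ of them, and they form
an $\eta$-cluster.
\end{proof}

\subsection{Tournaments}

Given a tournament $T$, we say that a $2\ell$-set $S$ \textsl{splits} if it is
the union of two $\ell$-sets $A$ and $B$ with $A\to B$. In this case $A$ is the
set of points of $S$ with at least $\ell$ out-neighbours in $S$, so the split
is unique. Let $\sigma(T)$ be the proportion of $2\ell$-sets that split, and
set $\beta=k(k-1)/\binom{2\ell}{\ell}$. A union bound over the ordered pairs of
cells gives
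\begin{equation}\label{eq:IT}
\mu(I_T)\leq\sigma(T)\beta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix a sufficiently small $\eta>0$ and set $\zeta=4^{-\ell}e^{-\eta n/2}$. In
(a) we may assume that $\mu(I)\geq\zeta$. By Lemma~\ref{lem:cluster}, the words
of $I$ contain an $\eta$-cluster $G$ at some set $R$. Let $H$ be the set of
words of $I$ with defect at most $\eta^{1/4}n$ at $R$, and let $I'$ be the set
of partitions in $I$ that have no word in $H$.

Suppose $\mu(I')\geq\zeta$. Then the words of $I'$ contain an $\eta$-cluster
$G'$ at some set $R'$. Since $I$ is a coclique, the meet table given by
Lemma~\ref{lem:table} has a zero. So one of the four numbers in part (b) of
that lemma is $O(\eta^{1/3}n)$. Both $R$ and $R'$ have size
$n/2+O(\eta^{1/3}n)$, so $R'$ differs from $R$ or from its complement in
$O(\eta^{1/3}n)$ points. Thus the words in $G'$ lie in $H$, possibly after
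exchanging the labels 1 and 2. This contradicts the definition of $I'$, and so
$\mu(I')<\zeta$.

For distinct points $i$ and $j$, let $H_{ij}=\{x\in H:x_i=1,\ x_j=2\}$. If
$H_{ij}$ and $H_{ji}$ both have measure at least $\zeta$, then they are
$\eta^{1/4}$-clusters at $R$. Lemma~\ref{lem:table} gives $x\in H_{ij}$ and
$y\in H_{ji}$ whose meet table is positive outside the positions $(1,2)$ and
$(2,1)$. The points $i$ and $j$ make these two entries positive as well, which
is impossible. So there is a tournament $T$ such that $\mu(H_{ij})<\zeta$
whenever $j\to i$. A partition in $I\setminus I_T$ either lies in $I'$ or has a
word in a set $H_{ij}$ with $j\to i$. Hence
$\mu(I\setminus I_T)\leq(1+k!\,n^2)\zeta$, which proves (a).

As $4^{-\ell}\leq\beta$, the upper bound in (b) follows from (a)
and~\eqref{eq:IT}. For the lower bound let $T$ be transitive. In a random word,
each ordered pair of cells satisfies $A\to B$ with probability
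$\binom{2\ell}{\ell}^{-1}$. Two distinct ordered pairs both do so with
probability at most
\[
\max\Bigl\{\binom{3\ell}{\ell}^{-1},\binom{2\ell}{\ell}^{-2}\Bigr\}
\leq6^{-\ell}.
\]
By inclusion and exclusion, $\mu(I_T)\geq\beta-k^46^{-\ell}$.
\end{proof}

\subsection{Maximum Cocliques}

The error term in Theorem~\ref{thm:large} is far larger than the measure of the
sets that we meet in the next section. So we need statements about maximum
cocliques that hold with no exceptions.

\begin{theorem}\label{thm:chain}
There is a constant $\delta_0>0$ with the following property. If $n$ is large
and $I$ is a maximum coclique, then there is a chain of sets $R\subseteq[n]$,
one of each size within $\delta_0n$ of $n/2$, such that for each $R$ in the
chain:
\begin{enumerate}[(a)]
\item every partition with a pair of cells separated by $R$ lies in $I$;
\item every partition in $I$ has a cell contained in $R$ or a cell disjoint
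from $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $c$ and $T$ be given by Theorem~\ref{thm:large}. Then
$\mu(I\cap I_T)\geq(1-O(e^{-cn}))\beta$, and so by~\eqref{eq:IT},
\begin{equation}\label{eq:near}
1-\sigma(T)=O(e^{-cn}),\qquad \mu(I_T\setminus I)=O(\beta e^{-cn}).
\end{equation}
Choose $0<\delta_0\leq1/10$ so that $(1-36\delta_0^2)^\ell\geq e^{-cn/2}$. Call
a set $R$ \textsl{central} if its size is within $\delta_0n$ of $n/2$, and call
it a \textsl{cut} if $R\to[n]\setminus R$. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $R$ is central, $|D|=O(\log n)$ and $j\in\{-1,0,1\}$, then some
$2\ell$-set $S$ with $D\subseteq S$ and $|S\cap R|=\ell+j$ splits.
\end{itemize}
Indeed, by Lemma~\ref{lem:separate}(b), a proportion at least $e^{-cn/2}/n$ of
all $2\ell$-sets meet $R$ in $\ell$ points. Changing $\ell$ to $\ell+j$ costs a
factor of at most $n^2$, and requiring $D\subseteq S$ costs a factor of at most
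$n^{|D|}$. What remains is larger than $1-\sigma(T)$.

First we show that the out-neighbourhood of some point is central. Suppose not,
and let $U$ be the set of points with out-degree greater than $n/2$. By
Hoeffding's inequality, for almost all $2\ell$-sets $S$, the points with at
least $\ell$ out-neighbours in $S$ are exactly those of $U$. Almost all of
these sets split, so $|S\cap U|=\ell$ with probability $1-o(1)$. But if
$|U|\geq n/2$, then
\[
\frac{\Pr(|S\cap U|=\ell+1)}{\Pr(|S\cap U|=\ell)}
=\frac{\ell\,(|U|-\ell)}{(\ell+1)(n-|U|-\ell+1)}\geq\frac12.
\]
This is a contradiction. If $|U|<n/2$ we argue in the same way with the
complement of $U$.

Let $v$ have a central out-neighbourhood, and let $R$ be the complement of this
out-neighbourhood. Given $y\in R$ and $z\notin R$, use $(*)$ to find a set $S$
that splits, contains $v$, $y$ and $z$, and has $|S\cap R|=\ell$. The point $v$
has exactly $\ell$ out-neighbours in $S$, so the split must be
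$S\cap R\to S\setminus R$. Hence $y\to z$, and $R$ is a central cut.

Next we show that any central cut $R$ contains a point with no out-neighbour in
$R$. Suppose not. Every tournament has a point that receives an arc from at
least half of the others. So we can greedily choose $O(\log n)$ points of $R$
such that every other point of $R$ has an out-neighbour among them. Adding an
out-neighbour in $R$ of each chosen point, we get a set $D\subseteq R$ in which
every point of $R$ has an out-neighbour. By $(*)$, some set $S\supseteq D$ with
$|S\cap R|=\ell+1$ splits. But each of the $\ell+1$ points of $S\cap R$ has at
least $\ell$ out-neighbours in $S$, a contradiction.

Deleting such a point from $R$ gives a cut. By symmetry we can also add a point
to $R$ and get a cut. So there is a chain of cuts with all the central sizes.
Let $R$ be one of them.

To prove (a), let $x$ be a word with defect zero at $R$, and suppose that it is
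qualitatively independent of some $Q\in I$. This is witnessed by $k^2$ points,
and any word that agrees with $x$ on these points is also qualitatively
independent of $Q$. Among the words with defect zero, those that do so form a
proportion at least $n^{-O(1)}$. By Lemma~\ref{lem:separate}(b), $Q$ therefore
has a set of neighbours in $I_T$ of measure at least
$4^{-\ell}e^{-cn/2}n^{-O(1)}$. None of them lies in $I$, and this
contradicts~\eqref{eq:near}. So the partition of $x$ has no neighbour in $I$,
and it lies in $I$ because $I$ is maximal.

To prove (b), suppose that every cell of a partition $Q$ meets both $R$ and its
complement. In each cell, give the label 1 to a point in $R$, the label 2 to a
point outside $R$, and the labels $3,\dots,k$ to any $k-2$ other points. Both
$R$ and its complement have at least $2n/5\geq\ell+k^2$ points, so this extends
to a word with defect zero. By (a), $Q$ has a neighbour in $I$.
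\end{proof}

\section{Cores for Large $n$}

Throughout this section $f$ is a retraction of $QI(n,k)$ onto a core $Y$. By
Lemma~\ref{lem:cores}, many maximum cocliques are unions of fibres of $f$. We
will find a bounded number of them whose intersection is small but not empty.
This bounds the size of one fibre, and hence of all of them.

Fix a small constant $\delta$ with $0<\delta<\delta_0/2$, and fix a maximum
coclique $I_0$. For a random $g\in S_n$ let $I=f^{-1}(gI_0)$. This is a maximum
coclique. Choose a chain for it as in Theorem~\ref{thm:chain}, and let
$R^-\subset R$ be the members with
\[
|R|=\lfloor n/2\rfloor,\qquad|R\setminus R^-|=\lfloor\delta n\rfloor.
\]
We call the triples $(I,R,R^-)$ that arise in this way \textsl{admissible}. The
next lemma provides a large supply of them.

\begin{lemma}\label{lem:generic}
There is a partition with cells $C_1,\dots,C_k$ that has the following
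property. Given distinct labels $a$ and $b$, and a bounded number of sets $Z$
disjoint from $C_a\cup C_b$, there is an admissible triple $(I,R,R^-)$ with
\begin{enumerate}[(a)]
\item $|C_a\setminus R|=o(n)$ and $|C_b\cap R|=o(n)$;
\item $|C_a\setminus R^-|\geq\delta\ell-o(n)$;
\item $|Z\cap R|=|Z|/2+o(n)$ for each of the sets $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each partition lies in the random coclique $I$ with probability $\mu(I_0)$,
which is at most $n4^{-\ell}$ by Theorem~\ref{thm:large}. So by
Theorem~\ref{thm:chain}(a), any given pair of disjoint $\ell$-sets is separated
by $R$ with probability at most $n4^{-\ell}$.

Let $s=\lfloor\sqrt n\rfloor$ and $t=\ell-s$, and let $A$ and $B$ be disjoint
$t$-sets. Extend them to disjoint $\ell$-sets at random. If $R$ separates
$(A,B)$, then by Lemma~\ref{lem:separate}(a), applied to the remaining $n-2t$
points, it separates the extension with probability at least $4^{-s}$. Hence
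\begin{equation}\label{eq:upper}
\Pr\bigl(R\text{ separates }(A,B)\bigr)\leq n4^{-t}.
\end{equation}

Now divide the remaining points into two sets $Z$ and $Z'$, and let
$\gamma=n^{-1/4}$. Suppose that $R$ separates $(A,B)$ and that
$|Z\cap R|>|Z|/2+\gamma n$. Then $|Z'\setminus R|>|Z'|/2+\gamma n-1$. If we
extend $A$ by a random $s$-subset of $Z$ and $B$ by a random $s$-subset of
$Z'$, then $R$ separates the extension with probability at least
$((1+\gamma)/2)^{2s}$. The case $|Z\cap R|<|Z|/2-\gamma n$ is the same, with
$Z$ and $Z'$ exchanged. Thus
\begin{multline}\label{eq:biased}
\Pr\Bigl(R\text{ separates }(A,B)\text{ and }
\bigl||Z\cap R|-|Z|/2\bigr|>\gamma n\Bigr)\\
\leq2n4^{-t}(1+\gamma)^{-2s}=o(4^{-t}).
\end{multline}

Call $(A,B)$ \textsl{rich} if
\[
\Pr\bigl(R\text{ separates }(A,B)\text{ and }|A\setminus R^-|\geq\delta\ell\bigr)
\geq4^{-t}/2.
\]
A random $t$-subset of $R$ has about $2\delta\ell$ points outside $R^-$. So by
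Lemma~\ref{lem:separate}(a) and Hoeffding's inequality, the average of the left
side over all pairs $(A,B)$ is at least $(1-o(1))4^{-t}$.
By~\eqref{eq:upper}, the proportion of rich pairs is at least $1/(3n)$.

Cut a random ordering of $[n]$ into consecutive blocks $C_1,\dots,C_k$ of size
$\ell$. Given $a\neq b$, let $X$ be its Hamming distance from the set of
orderings in which the first $t$ points of blocks $a$ and $b$ form a rich pair.
Since $\Pr(X=0)\geq1/(3n)$, Maurey's inequality shows first that
$\Ex X=O(\sqrt{n\log n})$, and then that $X\leq n^{2/3}$ with probability
$1-o(1)$. So we can choose $C_1,\dots,C_k$ such that every pair $(C_a,C_b)$
differs from a rich pair $(A,B)$ in $O(n^{2/3})$ points.

Apply~\eqref{eq:biased} to this rich pair and to each of the sets
$Z\setminus(A\cup B)$. The number of these sets is bounded, so (a), (b) and (c)
hold together with positive probability.
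\end{proof}

\begin{lemma}\label{lem:fibres}
Let $\eps>0$. If $n$ is large, then the fibres of $f$ have size at most
$e^{\eps n}$.
\end{lemma}
\begin{proof}
Take $\delta$ small in terms of $\eps$ and $k$. Choose an integer $h$ with
$4/h<\delta$ and $k2^{-h}<\delta$, and set $m=2kh$. Consider the $k-1$ ordered
pairs
\[
(a,b)=(2,1),\ (3,2),\ \dots,\ (k-1,k-2),\ (1,k-1).
\]
For each pair, choose $m$ admissible triples by Lemma~\ref{lem:generic}. We
make all the choices one after another. At each step the sets $Z$ are the
pieces into which the earlier sets $R$ divide the cells other than $C_a$ and
$C_b$. It follows that, if $r$ of the chosen sets $R$ belong to pairs that do
not involve a given label, then they divide the cell with that label into $2^r$
pieces of size $2^{-r}\ell+o(n)$.

We first show that the chosen cocliques have a common element. For $a<k$, let
$U_a$ be the set of points that lie in all $m$ sets $R$ whose pair begins with
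$a$, and in none of the $m$ sets $R$ whose pair ends with $a$. Then
\[
|C_a\setminus U_a|=o(n),\qquad|C_k\cap U_a|=4^{-m}\ell+o(n).
\]
So we can exchange the points of $C_a\setminus U_a$ for points of
$C_k\cap U_a$, using different points for different $a$. This gives a partition
$P$ with $P_a\subseteq U_a$ for all $a<k$. By Theorem~\ref{thm:chain}(a), $P$
lies in every chosen coclique. These cocliques are unions of fibres, so they
all contain the fibre through $P$.

Let $Q$ lie in this fibre. Fix one of the pairs $(a,b)$, and let
$(I_j,R_j,R^-_j)$ be its $m$ triples. By Theorem~\ref{thm:chain}(b), for each
$j$ some cell of $Q$ is contained in $R_j^-$ or is disjoint from it. Since
$m=2kh$, there is a set $J$ of $h$ indices for which the same cell $D$
satisfies the same alternative.

The intersection of the sets $R_j^-$ with $j\in J$ has at most
$(1-\delta)\ell+o(n)$ points in $C_a$, at most $o(n)$ points in $C_b$, and at
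most $2^{-h}n+o(n)$ points elsewhere. By the choice of $h$, the total is less
than $\ell$. So this intersection cannot contain $D$.

Hence $D\cap R_j^-=\emptyset$, and so $|D\cap R_j|\leq\delta n$, for each
$j\in J$. Therefore at most $4\delta n$ points of $D$ lie in $h/4$ or more of
these sets $R_j$. All but $o(n)$ points of $C_a$ lie in every one of them.
Outside $C_a\cup C_b$, Chebyshev's inequality for the binomial distribution
shows that at most $4n/h+o(n)$ points lie in fewer than $h/4$ of them. We
conclude that $|D\setminus C_b|\leq5\delta n$.

Thus each of $C_1,\dots,C_{k-1}$ differs from a cell of $Q$ in at most
$10\delta n$ points. For small $\delta$ these $k-1$ cells of $Q$ are distinct,
and so they determine $Q$. The fibre through $P$ therefore has size at most
\[
\Bigl(\sum_{i\leq10\delta n}\binom ni\Bigr)^{k-1}\leq e^{\eps n}.
\]
By Lemma~\ref{lem:cores}(b), all fibres have the same size.
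\end{proof}

It remains to pass from small fibres to fibres of size one.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix a sufficiently small $\eps>0$. By Lemmas~\ref{lem:cores}(b)
and~\ref{lem:fibres}, we have $\mu(Y)\geq e^{-\eps n}$. By
Lemma~\ref{lem:separate}(a), each word has defect zero at a random set of size
$\lfloor n/2\rfloor$ with probability at least $4^{-\ell}$. So for some set
$R$, the words of $Y$ with defect zero at $R$ form an $\eps$-cluster. By
Lemma~\ref{lem:table}, two of these words have a meet table $N$ whose $(1,2)$
and $(2,1)$ entries are zero and whose other entries are all at least $k$.

Any two partitions with meet table $N$ are the image of this pair under some
$g\in S_n$. They are non-adjacent vertices of $gY$, so by
Lemma~\ref{lem:cores}(b) their images under $f$ are not adjacent.

Suppose that $f(P)=f(P')$ with $P\neq P'$. Order the cells of $P$ so that
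neither $P_1$ nor $P_2$ is a cell of $P'$. Each cell of $P'$ contains two
distinct points, the first outside $P_2$ and the second outside $P_1$. Label
them 1 and 2, and give the labels $3,\dots,k$ to any $k-2$ other points of the
cell. Each label is used $k$ times, no point of $P_1$ has label 2, and no point
of $P_2$ has label 1. So the labelling extends to a partition $Q$ such that $P$
and $Q$ have meet table $N$.

By construction $P'$ is adjacent to $Q$. Hence $f(P)=f(P')$ is adjacent to
$f(Q)$, a contradiction. So $f$ is injective and $Y$ is the whole graph.
\end{proof}

\section{Conclusion and Further Work}

For each $k$ we have shown that $QI(n,k)$ is a core when $n=k^2$ and when $n$
is large. We expect the same for the values in between, but neither of our
arguments reaches them. The first uses the description of the edges by square
arrays, and the second gives a very large value of $n_0(k)$. A natural next
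step is to find the maximum cocliques in this range. They must change, as $n$
grows, from sets defined by two points to sets defined by a tournament on all
of the points.

The main open problem is still the size of the largest clique. By
Theorem~\ref{thm:large}, the best upper bound that the clique--coclique
inequality can give is
\[
\frac{1+o(1)}{k(k-1)}\binom{2\ell}{\ell}.
\]
We do not know whether the largest cliques are within a polynomial factor of
this.

Finally, Meagher and Stevens~\cite{MS} showed that $QI(k^2,k)$ can be coloured
with $\binom{k+1}{2}$ colours. Any two of the sets $V_e$ meet, so
Theorem~\ref{thm:square} shows that $k+1$ colours are never enough when
$k\geq3$. It would be interesting to know whether a stability version of
Theorem~\ref{thm:array} can close this gap.

\end{document}
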